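\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Flbar}{\bar{\F}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\GQSl}{G_{\Q,S\cup\{\ell\}}}
\newcommand{\Gl}{G_{\ell}}
\newcommand{\Hf}{H^{1}_{f}}
\newcommand{\HS}{H^{1}_{\Sigma}}
\newcommand{\klm}{k_{\lambda}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\rhoflm}{\rho_{f,\lambda}}
\newcommand{\rhobflm}{\rhob_{f,\lambda}}
\newcommand{\rhobfl}{\rhob_{f,\ell}}
\newcommand{\epb}{\bar{\varepsilon}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fil}{Fil}
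\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\adz}{\ad^{0}\!}

\begin{document}

\title{Unobstructed modular deformation problems by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weston proved that the mod $\lambda$ Galois representation of a newform of
weight $k \geq 3$ has an unobstructed deformation problem for all but
finitely many $\lambda$, and that the same holds in weight $2$ away from an
explicit congruence. We give a short proof. It compares the global Euler
characteristic with the local one at the residue characteristic, and
requires no analysis of the representation at any other prime.
We also recover Weston's explicit result in level $1$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fix a newform $f = \sum a_{n}q^{n}$ with weight $k \geq 2$, level $N$,
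character $\omega$, and coefficient field $K$. Fix also a finite set $S$ of
places of $\Q$ which includes $\infty$ and the prime divisors of $N$. A prime
$\lambda$ of $K$, with residue field $\klm$ of characteristic $\ell$,
determines a semisimple representation
$$\rhobflm : \GQSl \to \GL_{2}\klm$$
of the Galois group of the largest extension of $\Q$ unramified outside
$S \cup \{\ell\}$. With finitely many exceptions $\rhobflm$ is absolutely
irreducible, and it then has a universal deformation ring
$R^{S}_{f,\lambda}$. Our purpose is to give a short proof of the following
theorem of Weston \cite{Weston1}.

\begin{mainthm} \label{mt1}
Outside a finite set of primes $\lambda$, depending only on $f$ and $S$,
there is an isomorphism
\begin{equation} \label{eq:main}
R^{S}_{f,\lambda} \cong W(\klm)[[T_{1},T_{2},T_{3}]]
\end{equation}
whenever $k > 2$, or $k = 2$ and
$a_{\ell}^{2} \not\equiv \omega(\ell) \pmod{\lambda}$.
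\end{mainthm}

For elliptic curves this goes back to Mazur \cite{Mazur2}, who built on work
of Flach \cite{Flach}. Weston's proof uses Poitou--Tate duality to split the
obstruction group into a global term and a local term for each prime in
$S \cup \{\ell\}$. The global term is handled by two theorems of Diamond,
Flach, and Guo \cite{DFG} together with Flach's generalized Cassels--Tate
pairing. The terms at $p \neq \ell$ are the main work. They are treated case
by case through the local Langlands correspondence, with a level-lowering
argument at the special primes. The term at $\ell$ is computed with
Fontaine--Laffaille modules. Later refinements and generalizations
\cite{Weston2,Hatley,Gamzon,Guiraud} also deal with the local conditions
separately. So does the outline in \cite[Section 3]{BGKK}, where the global
term is handled by the minimal deformation ring.

Our argument also gives Weston's explicit result in level one, with no
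numerical verification for the primes between $k+1$ and $2k$.

\begin{mainthm} \label{mt2}
Suppose that $N=1$, $S = \{\infty\}$, and $k \in \{12,16,18,20,22,26\}$.
Then $R^{S}_{f,\ell} \cong \Z_{\ell}[[T_{1},T_{2},T_{3}]]$ for every prime
$\ell > k+1$ such that $\rhobfl$ is absolutely irreducible.
\end{mainthm}

We start from just one of the two theorems of \cite{DFG} used by Weston
(Theorem~\ref{thm:dfg} below). This is a deep result, proved by the
Taylor--Wiles method, and like Weston we quote it. It shows that an adjoint
Selmer group $\HS$, with no local condition at the primes of $S$, vanishes
for almost all $\lambda$. Weston retains only the vanishing of its subgroup
$\Hf$. We use the whole group. Its vanishing means that a global cohomology
class is detected at the single prime $\ell$, and counting dimensions then
gives
\begin{equation} \label{eq:key}
\dim H^{2}(\GQSl,\ad \rhobflm) \leq \dim H^{2}(\Gl,\ad \rhobflm).
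\end{equation}
The local terms at $p \neq \ell$ never appear; their vanishing becomes a
corollary (Remark~\ref{rmk:local}). Poitou--Tate duality, the Cassels--Tate
pairing, and the Selmer group of the Tate twist are not needed either.

We prove (\ref{eq:key}) in Section~\ref{s2}. The technique is not new.
Counts of this kind underlie Wiles's formula for Selmer groups
\cite[Chapter 1]{Wiles}, and in characteristic zero Kisin \cite{Kisin} and
Allen \cite{Allen} deduce smoothness of deformation spaces from the vanishing
of Selmer groups. Our contribution is the observation that the count, made
modulo $\lambda$ with $\HS$, replaces all of the local analysis away from
$\ell$. In Section~\ref{s3} we treat the right side of (\ref{eq:key}) using
the classical description of $\rhobflm|_{\Gl}$, as Weston does in the sequel
\cite{Weston2}. Section~\ref{s4} completes the proofs of both theorems.

\subsection*{Notation}

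For each prime $p$ we fix a decomposition group $G_{p} \subseteq \GQ$, with
inertia subgroup $I_{p}$ and arithmetic Frobenius $\Frob_{p}$. The mod $\ell$
cyclotomic character is $\epb$, and $W(\F)$ is the ring of Witt vectors of a
finite field $\F$. For a representation $\rho$, we let $\ad \rho$ be its
endomorphisms under conjugation and $\adz \rho$ those of trace zero. If $G$
acts on an $\F$-vector space $M$, we put
$h^{i}(G,M) = \dim_{\F} H^{i}(G,M)$. ``Almost all'' allows finitely many
exceptions.

\section{Deformation theory} \label{s2}

\subsection{Deformation rings and Euler characteristics} \label{s21}

Let $\F$ be a finite field of characteristic $\ell > 2$ and let $\Sigma$ be a
finite set of primes with $\ell \notin \Sigma$. Write $G$ for the Galois group
of the largest extension of $\Q$ unramified outside
$\Sigma \cup \{\ell,\infty\}$. For a finite $\F[G]$-module $M$, Tate's global
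and local Euler characteristic formulas
\cite[Theorems I.5.1 and I.2.8]{Milne} read
\begin{align}
h^{1}(G,M) &= h^{0}(G,M) + h^{2}(G,M) + \dim M^{-}, \label{eq:global} \\
h^{1}(\Gl,M) &= h^{0}(\Gl,M) + h^{2}(\Gl,M) + \dim M, \label{eq:local}
\end{align}
where $M^{-}$ is the $(-1)$-eigenspace of complex conjugation.

Let $\rhob : G \to \GL_{2}\F$ be continuous, odd, and absolutely irreducible.
As $\ell$ is odd, we have $\ad \rhob = \F \oplus \adz \rhob$. Schur's lemma
gives $h^{0}(G,\adz \rhob) = 0$, and oddness gives
$\dim (\adz \rhob)^{-} = 2$. Hence (\ref{eq:global}) yields
\begin{equation} \label{eq:h1}
h^{1}(G,\adz \rhob) = 2 + h^{2}(G,\adz \rhob), \qquad
h^{1}(G,\ad \rhob) = 3 + h^{2}(G,\ad \rhob).
\end{equation}

Mazur \cite[Propositions 1 and 2]{Mazur} shows that $\rhob$ has a universal
deformation ring $R_{\rhob}$, that the tangent space of $R_{\rhob}/\ell$ has
dimension $h^{1}(G,\ad \rhob)$, and that $R_{\rhob}$ is a power series ring
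over $W(\F)$ in the {\it unobstructed} case $H^{2}(G,\ad \rhob) = 0$.
Combined with (\ref{eq:h1}), this gives the following.

\begin{proposition}[Mazur] \label{prop:mazur}
If $H^{2}(G,\ad \rhob) = 0$, then
$R_{\rhob} \cong W(\F)[[T_{1},T_{2},T_{3}]]$.
\end{proposition}

\subsection{A bound for the obstruction group} \label{s22}

Let $E$ be a finite extension of $\Q_{\ell}$ with ring of integers $\OO$,
uniformizer $\varpi$, and residue field $\F$. Suppose that
$\rho : G \to \GL_{2}\OO$ lifts $\rhob$, and that $\rho|_{\Gl}$ is de Rham
with distinct Hodge--Tate weights. Put
$$T = \adz \rho, \qquad V = T \otimes_{\OO} E, \qquad A = V/T, \qquad
M = \adz \rhob,$$
so that there is an exact sequence
\begin{equation} \label{eq:kummer}
0 \longrightarrow M \longrightarrow A \overset{\varpi}{\longrightarrow} A
\longrightarrow 0.
\end{equation}

Following Bloch and Kato, let $\Hf(G_{p},V) \subseteq H^{1}(G_{p},V)$ be the
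kernel of the map to $H^{1}(I_{p},V)$ if $p \neq \ell$, and of the map to
$H^{1}(\Gl,B_{\mathrm{crys}} \otimes_{\Q_{\ell}} V)$ if $p = \ell$. Let
$\Hf(G_{p},A)$ be its image in $H^{1}(G_{p},A)$. The Selmer group we need is
$$\HS(\GQ,A) = \bigl\{ c \in H^{1}(\GQ,A) \,;\, c|_{G_{p}} \in \Hf(G_{p},A)
\text{ for all primes } p \notin \Sigma \bigr\}.$$
For $p \notin \Sigma \cup \{\ell\}$, the unramified classes for $V$ and $A$
form the groups $V/(\Frob_{p}-1)V$ and $A/(\Frob_{p}-1)A$, and the first
surjects onto the second. Thus a class in
$H^{1}(G,A) \subseteq H^{1}(\GQ,A)$ lies in $\HS(\GQ,A)$ as soon as it
satisfies the condition at $\ell$. We first measure that condition.

\begin{lemma} \label{lemma:codim}
The preimage $L \subseteq H^{1}(\Gl,M)$ of $\Hf(\Gl,A)$ has codimension
$2 + h^{2}(\Gl,M)$.
\end{lemma}
\begin{proof}
Let $r = \dim_{E} H^{0}(\Gl,V)$. The Hodge--Tate weights of $V$ are $-w,0,w$
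for some $w > 0$, so the dimension formula \cite[Corollary 3.8.4]{BlochKato}
for de Rham representations gives
$$\dim_{E} \Hf(\Gl,V) = r + \dim_{E}
\bigl(D_{\mathrm{dR}}(V)/\Fil^{0}D_{\mathrm{dR}}(V)\bigr) = r+1.$$
The kernel of $H^{1}(\Gl,V) \to H^{1}(\Gl,A)$ is the image of $H^{1}(\Gl,T)$,
which is a lattice. Therefore $\Hf(\Gl,A) \cong (E/\OO)^{r+1}$.

Write $H^{0}(\Gl,A) \cong (E/\OO)^{r} \oplus B$ with $B$ finite. Its
$\varpi$-torsion is $H^{0}(\Gl,M)$, so
$$\dim B/\varpi B = \dim B[\varpi] = h^{0}(\Gl,M) - r.$$
The cohomology of (\ref{eq:kummer}) gives an exact sequence
$$0 \to B/\varpi B \to L \to \Hf(\Gl,A)[\varpi] \to 0.$$
Hence $\dim L = h^{0}(\Gl,M) + 1$. Now apply (\ref{eq:local}) with
$\dim M = 3$.
\end{proof}

\begin{proposition} \label{prop:bound}
Suppose that $\HS(\GQ,A) = 0$ and that $p \not\equiv 1 \pmod{\ell}$ for all
$p \in \Sigma$. Then
$$h^{2}(G,\ad \rhob) \leq h^{2}(\Gl,\ad \rhob).$$
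\end{proposition}
\begin{proof}
Since $H^{0}(G,M) = 0$, we have $H^{0}(G,A) = 0$. By (\ref{eq:kummer}), the
map $H^{1}(G,M) \to H^{1}(G,A)$ is therefore injective. It carries the kernel
of the restriction map
\begin{equation} \label{eq:res}
H^{1}(G,M) \to H^{1}(\Gl,M)/L
\end{equation}
into $\HS(\GQ,A) = 0$, so (\ref{eq:res}) is injective. The source of
(\ref{eq:res}) has dimension $2 + h^{2}(G,M)$ by (\ref{eq:h1}), and the target
has dimension $2 + h^{2}(\Gl,M)$ by Lemma~\ref{lemma:codim}. Thus
$h^{2}(G,M) \leq h^{2}(\Gl,M)$.

As $\ad \rhob = \F \oplus M$, it remains to show that $h^{2}(G,\F) = 0$. By
the Kronecker--Weber theorem,
$G^{\mathrm{ab}} = \Z_{\ell}^{\times} \times
\prod_{p \in \Sigma} \Z_{p}^{\times}$.
The factors with $p \in \Sigma$ have no quotient of order $\ell$, so
$h^{1}(G,\F) = 1$. Since $h^{0}(G,\F) = 1$ as well, (\ref{eq:global}) gives
$h^{2}(G,\F) = 0$.
\end{proof}

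\section{Local invariants at $\ell$} \label{s3}

\subsection{Modular representations} \label{s31}

We return to the newform $f$. Let $\rhoflm : \GQ \to \GL_{2}K_{\lambda}$ be
Deligne's representation. It is odd and unramified at each $p \nmid N\ell$,
where $\Frob_{p}$ has characteristic polynomial
$X^{2} - a_{p}X + \omega(p)p^{k-1}$. If $\ell \nmid N$, then
$\rhoflm|_{\Gl}$ is crystalline, with Hodge--Tate weights differing by $k-1$.
The semisimplified reduction of $\rhoflm$ is $\rhobflm$. (The papers
\cite{Weston1,DFG} use geometric Frobenius elements. This is immaterial, as
neither dualizing nor twisting changes the adjoint representation or the
deformation ring.)

For $a \in \Flbar^{\times}$, let $\mu(a)$ be the unramified character of
$\Gl$ sending $\Frob_{\ell}$ to $a$. We use the following classical result;
see \cite[Theorems 2.5 and 2.6]{Edixhoven}.

\begin{theorem}[Deligne, Fontaine] \label{thm:df}
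Suppose that $\ell \nmid N$ and $2 \leq k \leq \ell+1$. If
$a_{\ell} \equiv 0 \pmod{\lambda}$, then $\rhobflm|_{\Gl}$ is absolutely
irreducible. Otherwise, over $\Flbar$,
$$\rhobflm|_{\Gl} \cong
\begin{pmatrix} \chi_{1} & * \\ 0 & \chi_{2} \end{pmatrix}, \qquad
\chi_{1} = \epb^{k-1}\mu\bigl(\omega(\ell)/a_{\ell}\bigr), \quad
\chi_{2} = \mu(a_{\ell}).$$
\end{theorem}

\subsection{The local obstruction group} \label{s32}

\begin{proposition} \label{prop:ell}
Suppose that $\ell \nmid N$ and $\ell > k+1$. If
$H^{2}(\Gl,\ad \rhobflm) \neq 0$, then $k = 2$ and
$a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$.
\end{proposition}
\begin{proof}
Put $\sigma = \rhobflm|_{\Gl} \otimes \Flbar$. By local duality
\cite[Corollary I.2.3]{Milne}, $H^{2}(\Gl,\ad \sigma)$ is dual to
$\Hom_{\Gl}(\sigma,\epb \otimes \sigma)$. So there is a non-zero map
$\sigma \to \epb \otimes \sigma$. Note that $\epb|_{I_{\ell}}$ has order
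$\ell - 1 > k \geq 2$.

If $\sigma$ were irreducible, the map would be an isomorphism, and taking
determinants would give $\epb^{2} = 1$. So we are in the second case of
Theorem~\ref{thm:df}. Since $\sigma$ and $\epb \otimes \sigma$ share a
constituent, we have $\chi_{i} = \epb\chi_{j}$ for some $i,j$. Clearly
$i \neq j$, and $\chi_{2} = \epb\chi_{1}$ would force $\epb^{k} = 1$ on
$I_{\ell}$. Hence $\chi_{1} = \epb\chi_{2}$; that is,
$$\epb^{k-2} = \mu\bigl(a_{\ell}^{2}/\omega(\ell)\bigr).$$
Restricting to $I_{\ell}$ gives $k=2$, and evaluating at $\Frob_{\ell}$ then
gives the congruence.
\end{proof}

\section{Unobstructed deformation problems} \label{s4}

\subsection{Adjoint Selmer groups} \label{s41}

Let $X_{f}$ be the set of primes $\lambda$ of $K$ such that either
$\lambda \mid N \cdot k!$, or $\rhobflm$ is not absolutely irreducible on the
absolute Galois group of $\Q\bigl(\sqrt{(-1)^{(\ell-1)/2}\ell}\bigr)$. For
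$\lambda \notin X_{f}$, the representation $\rhoflm$ has a unique stable
lattice up to scaling. Let $A_{f,\lambda}$ be the resulting module $A$ of
Section~\ref{s22}. We quote the following from \cite{DFG}; see Theorem~0.2
($=$ Theorem~7.15) there, where $X_{f}$ is denoted $T_{f}$.

\begin{theorem}[Diamond--Flach--Guo] \label{thm:dfg}
The set $X_{f}$ is finite. Let $\Sigma$ be a finite set of primes containing
those dividing $N$. There is a non-zero fractional ideal $\eta_{f}^{\Sigma}$
of $K$, the congruence ideal, such that $\HS(\GQ,A_{f,\lambda})$ has length
$v_{\lambda}(\eta_{f}^{\Sigma})$ for every $\lambda \notin X_{f}$ with
$\ell \notin \Sigma$.
\end{theorem}

\subsection{Proof of Theorem~\ref{mt1}} \label{s42}

Take $\Sigma = S - \{\infty\}$. Almost all $\lambda$ satisfy
\begin{equation} \label{eq:good}
\lambda \notin X_{f}, \qquad v_{\lambda}(\eta_{f}^{\Sigma}) = 0, \qquad
\ell > k+1, \qquad \ell \nmid \prod_{p \in \Sigma} p(p-1).
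\end{equation}
For such $\lambda$, Theorem~\ref{thm:dfg} gives
$\HS(\GQ,A_{f,\lambda}) = 0$. Proposition~\ref{prop:bound}, applied to the
lift $\rhoflm$, then gives
$$h^{2}(\GQSl,\ad \rhobflm) \leq h^{2}(\Gl,\ad \rhobflm).$$
By Proposition~\ref{prop:ell}, the right side is zero if $k > 2$ or
$a_{\ell}^{2} \not\equiv \omega(\ell) \pmod{\lambda}$.
Proposition~\ref{prop:mazur} now yields (\ref{eq:main}). \qed

\medskip

The next two remarks are consequences of the proof. In both, $\lambda$
satisfies (\ref{eq:good}).

\begin{remark} \label{rmk:local}
By Poitou--Tate duality \cite[Theorem I.4.10]{Milne}, the cokernel of
$$H^{2}(\GQSl,\ad \rhobflm) \to
\bigoplus_{p \in \Sigma \cup \{\ell\}} H^{2}(G_{p},\ad \rhobflm)$$
is dual to $\Hom_{\GQ}(\rhobflm,\epb \otimes \rhobflm)$. This group is zero,
because $\rhobflm$ is irreducible and $\epb^{2} \neq 1$. It follows that
(\ref{eq:key}) is an equality, and that $H^{2}(G_{p},\ad \rhobflm) = 0$ for
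all $p \in \Sigma$. By local duality, the latter is the vanishing which is
proved case by case in \cite[Sections 3 and 5.2]{Weston1}.
\end{remark}

\begin{remark}
Suppose that $k=2$ and $a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$. In
the proof of Proposition~\ref{prop:ell}, the only constituent common to
$\sigma$ and $\epb \otimes \sigma$ is then $\chi_{1}$. So a non-zero map
$\sigma \to \epb \otimes \sigma$ exists exactly when
$\sigma \cong \chi_{1} \oplus \chi_{2}$. By Remark~\ref{rmk:local} and
(\ref{eq:h1}), in this remaining case (\ref{eq:main}) holds if and only if
$\rhobflm|_{\Gl}$ is not semisimple.
\end{remark}

\subsection{Forms of level one} \label{s43}

Let $f$ be one of the six forms of Theorem~\ref{mt2}, so that $K = \Q$ and
$\Sigma = \emptyset$. To make (\ref{eq:good}) explicit we use three known
facts.
\begin{enumerate}
\item If $\ell \notin X_{f}$ divides $\eta_{f}^{\emptyset}$, then $f$ is
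congruent, modulo a prime above $\ell$, to a different normalized cuspidal
eigenform of weight $k$ and level $1$ (\cite{Hida},
\cite[Section 6.4]{DFG}; see also \cite[Section 2.1]{KimOta}).
\item If $\ell > k+1$ lies in $X_{f}$ and $\rhobfl$ is absolutely
irreducible, then $\rhobfl$ is dihedral. By \cite{SD} this happens only for
$(k,\ell) = (12,23)$ and $(16,31)$. In these cases $\rhobfl$ is the standard
representation of the Galois group $S_{3}$ of $x^{3}-x+1$ and $x^{3}+x+1$
respectively.
\item If $\ell = 27 + 4a^{3}$ is prime, then the standard mod $\ell$
representation of the Galois group $S_{3}$ of $x^{3}+ax+1$, viewed as a
representation of $G_{\Q,\{\ell,\infty\}}$, has universal deformation ring
$\Z_{\ell}[[T_{1},T_{2},T_{3}]]$ \cite[Sections 1.12 and 1.13]{Mazur}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mt2}]
The form $f$ spans the cusp forms of weight $k$ and level $1$. If
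$\ell \notin X_{f}$, then (1) shows that $\ell$ satisfies (\ref{eq:good}), and
Section~\ref{s42} applies. If $\ell \in X_{f}$, then by (2) we are in the
situation of (3) with $a = \pm 1$.
\end{proof}

\end{document}
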